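\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\begin{document}

\title[Almost cyclic elements of the sporadic groups]{On almost cyclic elements in representations of the sporadic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Martino, Pellegrini and Zalesski classified the almost cyclic elements of prime-power order in the irreducible projective representations of the sporadic simple groups. We give a short proof of this classification, which requires published tables but no machine computation. An element of prime-power order $d>1$ modulo the centre is almost cyclic in degree $n$ if and only if $n\leq d+1$, except that elements of order $5$ in $J_2$ never are. This criterion also restores one case missing from the original list.
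\end{abstract}

\maketitle

\section{Introduction}

An irreducible linear group has small degree if it is generated by a few matrices, each having a large eigenspace. For this reason, questions about eigenvalues often lead to questions about generation by conjugates. For the sporadic groups, the number of conjugates needed was bounded in \cite{Zis} and \cite{GS}. It was determined for most classes by Di Martino, Pellegrini and Zalesski \cite{DPZ}, and for all classes in \cite{FMOW}.

The application made in \cite{DPZ} concerns the following notion. A matrix is \emph{cyclic} if its minimum polynomial is its characteristic polynomial. It is \emph{almost cyclic} if it is similar to $\diag(\alpha I_h,A)$ with $h\geq0$ and $A$ cyclic. Thus a diagonalizable matrix is almost cyclic when at most one eigenvalue is repeated, and a unipotent matrix is almost cyclic when at most one Jordan block is non-trivial. The main result of \cite{DPZ}, Theorems 7.1 and 7.2, lists all such matrices of prime-power order in the irreducible representations of the sporadic groups and their covers. Its proof has two computational stages. First, structure constants of the groups and of their maximal subgroups are evaluated, class by class. Then invariant factors of explicit matrices are computed wherever Brauer characters do not suffice. The unipotent case has since been studied for general irreducible groups by Craven \cite{Cr}.

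Here we prove the classification (Theorem \ref{main}) without either computation, and without quoting any theorem on the generation of sporadic groups. The exact numbers of conjugate generators are not needed, and we do not determine them.

The first stage is replaced by a general property of simple groups. If a Sylow $q$-subgroup has order $q$ and its automizer has order $e$, then some product of at most $e$ conjugates of any non-identity element has order divisible by $q$ (Lemma \ref{tree}). So one element of order $q$ controls all the classes with large centralizers, and the classes with small centralizers yield to a count of fixed points. The second stage is mostly replaced by two general lemmas on Jordan blocks. One of these transfers a repeated irrational eigenvalue from characteristic $0$ to characteristic $p$.

We take the following tabulated information as known.
\begin{itemize}
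\item Classes, ordinary characters and maximal subgroups \cite{Atl,W}. The characteristic polynomials of the elements of $2.Co_1$ on the Leech lattice are conveniently listed, as Frame shapes, in \cite{DM}.
\item The minimal degrees \cite{J}, and the irreducible degrees up to $250$ \cite{HM}.
\item The Brauer characters of the modules in Table 3, other than that of $Ly$ \cite{JLPW}. For $Co_1$ in characteristics $2,3,5$, these come from \cite[Lemmas 4.1 and 4.2]{FMOW}, by which the irreducible module of degree $24$ is unique.
\end{itemize}

\medskip
{\bf Notation.} The field $F$ is algebraically closed of characteristic $\ell\geq0$. The group $G$ is quasi-simple with centre $Z$, and $S=G/Z$ is sporadic. We fix a faithful irreducible $FG$-module $V$, of dimension $n$ and Brauer character $\beta$. Note that $Z$ has no element of order $\ell$. The \emph{projective order} of $x\in G$ is the order of $xZ$, and $\nu(x)$ is the codimension of a largest eigenspace of $x$ on $V$.

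Throughout, $g\in G$ has projective order $d>1$, a power of a prime $p$, and $t=g^{d/p}$. Multiplying by a central element, we take $g$ to be a $p$-element. The \emph{type} of a unipotent matrix is the partition formed by the sizes of its Jordan blocks. The type on an invariant subspace or quotient is contained, as a Young diagram, in the type on the whole space.

\section{Basic tools}

Part (a) of the first lemma is standard; compare \cite{GS} and \cite[Lemma 2.1]{DPZ}. The passage from $g$ to $t$ in (b) is used for unipotent elements in \cite{TZ}.

\begin{lemma}\label{nu}
{\rm(a)} If $x\in\langle x_1,\ldots,x_m,Z\rangle$, then $\nu(x)\leq\sum\nu(x_i)$. If this subgroup is $G$, then $n\leq\sum\nu(x_i)$.

{\rm(b)} If $g$ is almost cyclic, then $\nu(g)\leq d-1$ and $\nu(t)\leq d-d/p$.

{\rm(c)} If $\ell=p$, then some $u\in G$ of prime projective order different from $\ell$ has $\nu(u)\leq2\nu(t)$.
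\end{lemma}

\begin{proof}
(a) Intersect largest eigenspaces of the $x_i$. The intersection has codimension at most $\sum\nu(x_i)$, and the subgroup acts on it by scalars. If the subgroup is $G$, the intersection is zero.

(b) If $\ell=p$, then $g$ has one non-trivial block, of size at most $d$, and $t-1=(g-1)^{d/p}$. If $\ell\neq p$, choose an eigenvalue $\alpha$ such that all the others are simple. These others are among the $d-1$ solutions $\lambda\neq\alpha$ of $\lambda^d=\alpha^d$, of which $d-d/p$ have $\lambda^{d/p}\neq\alpha^{d/p}$.

(c) By the Baer--Suzuki theorem, two conjugates of $tZ$ generate a subgroup of $S$ which is not a $p$-group. Apply (a).
\end{proof}

Next comes the usual estimate by fixed point ratios (see, e.g., \cite{GK}). Write $\pi_H(x)$ for the number of fixed points of $x\in S$ on the cosets of $H$.

\begin{lemma}\label{count}
Let $H$ run over representatives of the classes of maximal subgroups of $S$. If $\sum_H\pi_H(x)^2/|S:H|<1$, then two conjugates of $x$ generate $S$.
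\end{lemma}

\begin{proof}
The element $x$ lies in $\pi_H(x)$ conjugates of $H$, and each of them contains the proportion $\pi_H(x)/|S:H|$ of the class $x^S$. So the maximal subgroups containing $x$ do not cover $x^S$.
\end{proof}

Recall that $\pi_H(x)=|C_S(x)|\,|x^S\cap H|/|H|\leq|C_S(x)|$. If $P=\langle x\rangle\leq H$ is a Sylow subgroup of $S$, then $\pi_H(x)=|N_S(P):N_H(P)|\leq|N_S(P):P|$.

The following lemma is our substitute for structure constants. Its proof is modelled on Brauer's proof \cite{Br2} of Burnside's theorem on tensor powers. The closest statement known to us is in \cite{YWR}: in a sporadic group of order divisible by a prime $q>3$, some $q-1$ conjugates of any non-identity element generate a subgroup of order divisible by $q$.

\begin{lemma}\label{tree}
Let $X$ be a non-abelian finite simple group with a Sylow subgroup $Q$ of prime order $q$. Let $e=|N_X(Q):C_X(Q)|$ and $1\neq x\in X$. Then some product of at most $e$ conjugates of $x$ has order divisible by $q$.
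\end{lemma}

\begin{proof}
The Brauer tree of the principal $q$-block has $e$ edges \cite{Br1}, \cite[Ch.~VII]{Fe}. Choose one irreducible character at each vertex, and give adjacent vertices opposite signs. We obtain distinct characters $\chi_0=1_X,\chi_1,\ldots,\chi_e$ and signs $\delta_i$ such that $\sum\delta_i\chi_i$ vanishes on all elements of order prime to $q$.

Put $r_i=\chi_i(x)/\chi_i(1)$. By Schur's lemma, the average of $\chi_i(x_1\cdots x_k)$ over $x_1,\ldots,x_k\in x^X$ is $\chi_i(1)r_i^k$. If the lemma fails, then
$$\sum_{i=0}^e\delta_i\chi_i(1)r_i^k=0\qquad(0\leq k\leq e).$$
Hence $\sum\delta_i\chi_i(1)f(r_i)=0$ for every polynomial $f$ of degree at most $e$. Taking $f(T)=\prod_{i\geq1}(T-r_i)$ gives $\prod_{i\geq1}(1-r_i)=0$. Thus $x$ lies in the kernel of a non-trivial irreducible character, which is impossible.
\end{proof}

We turn to Jordan blocks. The next fact is well known; see \cite[Lemma 2.1]{TZ}.

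\begin{lemma}\label{green}
Suppose that $d=p=\ell$, and that $gZ$ generates a self-centralizing Sylow subgroup of $S$. Then $g$ is cyclic if and only if $n\leq p$, and almost cyclic if and only if $n\leq p+1$.
\end{lemma}

\begin{proof}
Let $P=\langle g\rangle$ and $N=N_G(P)$. The group $N/P$ is cyclic modulo a central subgroup, hence abelian. By Green correspondence, $V|_N$ is the sum of a projective module and an indecomposable module $L$. The latter is uniserial \cite[Ch.~VII]{Fe}, so each semisimple layer $(g-1)^iL/(g-1)^{i+1}L$ has dimension at most $1$. Therefore all blocks of $g$ but at most one have size $p$.
\end{proof}

The last lemma adapts the first step in the classical description of lattices for a group of prime order \cite{Re}. Let $E$ be the field generated over $\mathbb Q$ by the roots of unity of order prime to $p$.

\begin{lemma}\label{lattice}
Let $\chi$ be an ordinary character of a finite group, and let $x$ be a $p$-element having an eigenvalue $\zeta$ of multiplicity $k$ in $\chi$. Suppose that $E(\chi)\subseteq E(\zeta)$, and put $m=[E(\zeta):E(\chi)]$. Then $x$ has at least $k$ Jordan blocks of size at least $m$ in some reduction of $\chi$ modulo $p$.
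\end{lemma}

\begin{proof}
Let $U\supset E$ be the maximal unramified extension of $\mathbb Q_p$, and let $K=U(\chi)$. The cyclotomic polynomial of $\zeta$ is irreducible over $U$, so the minimum polynomial $f$ of $\zeta$ over $K$ has degree $m$. The Brauer group of $K$ is trivial \cite[Ch.~X, \S7]{Se}. Hence $\chi$ is afforded by a lattice $L$ over the valuation ring $R$ of $K$. Let $\mathfrak p$ be the maximal ideal of $R$.

The sublattice $L_0=\ker f(x)$ is pure, so $L_0/\mathfrak pL_0$ embeds in $L/\mathfrak pL$. Also $L_0$ is torsion-free over the discrete valuation ring $R[\zeta]$, and hence free of rank $k$. Since $f\equiv(T-1)^m\pmod{\mathfrak p}$, the type of $x$ on $L_0/\mathfrak pL_0$ is $(m^k)$.
\end{proof}

\section{The sporadic groups: conjugate generators and degrees}

Call a prime power $d$ \emph{good} for $S$ if it is declared so in \ref{small} or \ref{large}. In each case Lemma \ref{count} will show that $S$ is generated by two conjugates of any element of order $d$.

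\subsection{The Mathieu groups, $J_1$ and $J_2$}\label{small}
Here every $d\geq5$ is good. Table 1 has an entry $m_f$ for each class of maximal subgroups $H$ containing elements $x$ of prime-power order at least $5$. In this entry, $m=|S:H|$ and $f$ bounds $\pi_H(x)$ for all such $x$.

\begin{center}\small
{\sc Table 1}\par\nopagebreak\smallskip
\begin{tabular}{c|l|c}
$S$ & $m_f$ & $\sum f^2/m$\\ \hline\hline
$M_{11}$ & $11_1,12_2,55_1,66_1,165_1$ & $<0.47$\\
$M_{12}$ & $12_2,12_2,66_2,66_2,144_4,220_2,220_2,396_1,495_1,495_1$ & $<0.95$\\
$M_{22}$ & $22_2,77_2,176_1,176_1,231_1,330_1,616_2,672_2$ & $<0.27$\\
$M_{23}$ & $23_3,253_3,253_3,506_2,1288_3,1771_1,40320_5$ & $<0.48$\\
$M_{24}$ & $24_4,276_6,759_4,1288_3,1771_1,2024_4,3795_1,40320_5,1457280_6$ & $<0.84$\\
$J_1$ & $266_6,1045_2,1463_3,1540_1,1596_6,2926_1,4180_1$ & $<0.17$\\
$J_2$ & $100_2,280_{10},315_5,525_1,840_5,1008_{13},1800_2,2016_6,10080_{10}$ & $<0.71$
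\end{tabular}
\end{center}

In these groups, every element of order $2$ or $3$ lies in a subgroup $A_5$. For $M_{11}$, $M_{22}$, $M_{23}$ and $J_1$ there is only one class of each order. For $M_{12}$, and hence for $M_{24}$, use a transitive and an intransitive subgroup $L_2(11)$ of $M_{12}$. For $J_2$, use $A_4\times A_5$ and $A_5\times D_{10}$. In $A_5$, two suitable conjugates of such an element generate $D_{10}$ or $A_5$. Accordingly we put $q=5$ and $e=2$ for these seven groups.

\subsection{The other groups, except $B$ and $M$}\label{large}
The good orders are the prime $q$ of Table 2 and all $d\geq11$, with two modifications: for $J_3$ we add $8$ and $9$, and for $J_4$ we omit $11$.

A Sylow $q$-subgroup has order $q$, and its automizer has order at most $e$. The number $f$ bounds $\pi_H(x)$ for all $H$ and all $x$ of good order. For $HS$, $McL$ and $Co_3$ it comes from $|N_S(\langle x\rangle):\langle x\rangle|$, and for the other groups simply from $|C_S(x)|$. Finally, $\sum_H|S:H|^{-1}<1/w$. In every row $f^2<w$, so Lemma \ref{count} applies.

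\begin{center}\small
{\sc Table 2}\par\nopagebreak\smallskip
\begin{tabular}{c|cccc||c|cccc}
$S$&$q$&$e$&$f$&$w$&$S$&$q$&$e$&$f$&$w$\\ \hline\hline
$J_3$&5&2&30&1800 & $O'N$&11&10&31&50000\\
$HS$&7&6&6&40 & $Fi_{22}$&11&5&32&2000\\
$McL$&7&3&6&190 & $Fi_{23}$&11&10&78&25000\\
$Co_3$&11&5&11&250 & $Fi_{24}'$&11&10&234&300000\\
$Co_2$&11&10&32&1900 & $HN$&11&10&25&500000\\
$Co_1$&11&10&156&80000 & $Ly$&11&5&67&$10^6$\\
$Suz$&13&6&13&1500 & $Th$&13&12&39&$10^7$\\
$He$&17&8&17&1400 & $J_4$&7&3&840&$10^8$\\
$Ru$&7&6&52&3500 & &&&&
\end{tabular}
\end{center}

Let $S$ be in Table 2, or let $S$ be in Table 1 and $p\leq3$. By Lemma \ref{tree} or by \ref{small}, some $e$ conjugates of $t$ generate a subgroup containing an element $s$ of order $q$. As $q$ is good, Lemma \ref{nu}(a) gives
\begin{equation}\label{key}
n\leq2\nu(s)\leq2e\,\nu(t).
\end{equation}

\subsection{The groups $B$ and $M$}
A minimal generating set of conjugates of $gZ$ gives a strictly increasing chain of subgroups. Its size is therefore at most the number $\Omega$ of prime factors of $|S|$, counted with multiplicity. If $g$ is almost cyclic, then $n\leq\Omega(d-1)$. This is at most $69\cdot46$ for $B$ and $95\cdot70$ for $M$, less than the minimal degrees $4370$ and $196882$.

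\medskip
Lemma \ref{nu} and \eqref{key} now yield the following.

\begin{theorem}\label{bound}
If $g$ is almost cyclic, then $S\neq B,M$ and $n\leq b(d)$, where
$$b(d)=\begin{cases}2(d-1)&\text{if $d$ is good,}\\ 2e(d-d/p)&\text{otherwise.}\end{cases}$$
\end{theorem}

For $J_4$, $HN$, $Th$, $Fi_{23}$ and $Fi_{24}'$, the largest values of $b(d)$ are $84$, $120$, $144$, $120$ and $120$. The minimal degrees are $112$, $132$, $248$, $253$ and $783$, so these groups are excluded too. For the others, Table 3 lists from \cite{HM} all degrees $n\leq\max b(d)$, for all covers of $S$. A subscript records the characteristic when only one occurs.

\begin{center}\small
{\sc Table 3}\par\nopagebreak\smallskip
\begin{tabular}{c|c|l||c|c|l}
$S$&$\max b$&$n$&$S$&$\max b$&$n$\\ \hline\hline
$M_{11}$&20&$5_3,9_{11},10,11,16$ & $Co_3$&60&$22,23$\\
$M_{12}$&20&$6_3,10,11,12,15_3,16$ & $Co_2$&120&$22_2,23$\\
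$M_{22}$&20&$6_2,10,15_2,16_7,20_{11}$ & $Co_1$&120&$24$\\
$M_{23}$&44&$11_2,21_{23},22,44_2$ & $Suz$&72&$12,64_3,66$\\
$M_{24}$&44&$11_2,22_3,23,44_2$ & $He$&96&$50_7,51$\\
$J_1$&36&$7_{11},14_{11},20_2,22_{19},27_{11},31_7,34_{19}$ & $Ru$&56&$28$\\
$J_2$&14&$6,13_3,14$ & $O'N$&120&$45_7$\\
$J_3$&36&$9_2,18$ & $Fi_{22}$&60&$27_2$\\
$HS$&48&$20_2,21_5,22,28_5$ & $Ly$&132&$111_5$\\
$McL$&36&$21,22$ & &&
\end{tabular}
\end{center}

\section{Cyclic and almost cyclic elements in the representations of small degree}\label{cases}

In this section we assume only that $n\leq b(d)$, and decide whether $g$ is cyclic or almost cyclic.

\subsection{Good primes $d=p\geq7$}\label{primes}
Here $n\leq2(p-1)$. We postpone $(S,p)=(Co_1,13)$ to \ref{leech}.

Suppose that $\ell=p$. By Table 3, either $p=7$ and $S\in\{M_{22},J_2\}$; or $p=11$ and $S\in\{M_{11},M_{12},M_{22},J_1,Suz\}$; or $p=13$ and $S=Suz$; or $17\leq p\leq29$. In each case $gZ$ generates a self-centralizing Sylow subgroup, and Lemma \ref{green} gives the answer.

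Suppose that $\ell\neq p$. Since $g$ is conjugate to another generator of $\langle g\rangle$, it is almost cyclic exactly when its eigenvalues other than $1$ are simple. Put $h=\dim C_V(g)$. For $S\neq Ly$, the Brauer characters give the values of $h$ below. They also show that the multiplicities of the primitive $p$th roots of unity differ from one another by at most one.
\begin{center}
\begin{tabular}{c|l}
$p$ & $n\,(h)$\\ \hline\hline
7 & $6\,(0),\ 7\,(1),\ 10\,(1),\ 11\,(2)$\\
11 & $5\,(0),\ 6\,(1),\ 10\,(0),\ 11\,(1),\ 12\,(2),\ 15\,(0),\ 16\,(1),\ 20\,(0)$\\
13 & $12\,(0)$\\
17 & $9\,(1),\ 18\,(2)$\\
19 & $7\,(1),\ 9\,(0),\ 14\,(2),\ 18\,(0),\ 20\,(2),\ 27\,(3),\ 31\,(1)$\\
23 & $11\,(0),\ 22\,(0),\ 23\,(1),\ 24\,(2),\ 44\,(0)$\\
29 & $28\,(0)$\\
31 & $45\,(0)$
\end{tabular}
\end{center}
So $g$ is almost cyclic if and only if $n-h\leq p-1$, which in this table means $n\leq p+1$. It is cyclic if and only if also $h\leq1$, which means $n\leq p$ and $(n,p)\neq(14,19)$.

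For $S=Ly$ we have $p=67$ and $n=111$, and an almost cyclic $g$ would have $h\geq45$. Now $|C_S(g)|=67$, and every non-trivial irreducible character has degree at least $2480$. So the number of $y\in g^S$ with $(gy)^{-1}\in g^S$ is
$$\frac{|S|}{67^2}\sum_\chi\frac{\chi(g)^3}{\chi(1)}\geq\frac{|S|}{67^2}\Bigl(1-\frac{67^{3/2}}{2480}\Bigr)>67.$$
Choose such a $y$ outside $\langle g\rangle$. The only maximal subgroup containing $g$ is $67{:}22$, so $S=\langle g,y\rangle$. By Scott's inequality \cite{Sc}, the dimensions of the fixed spaces of $g$, $y$ and $gy$ add up to at most $n$. Thus $h\leq37$, and $g$ is not almost cyclic.

\subsection{The Mathieu groups, $J_1$, $J_2$ and $J_3$}\label{mathieu}
The orders still to be considered are $d=3,4,5$ with $n\leq8$, then $d=8$ with $n\leq14$, and $d=9$ with $n\leq16$. The order $2$ does not occur, as $b(2)=4$.

Let $S=J_3$, so that $n=9$, $\ell=2$ and $d\in\{8,9\}$. There is one class of cyclic subgroups of order $d$, so $gZ$ generates a complement in a Frobenius subgroup $17{:}8$ or $19{:}9$. By \ref{primes}, an element of order $17$ or $19$ has exactly $d$ eigenvalues other than $1$, all simple. Their eigenlines are permuted by $g$ in one cycle. Hence $g$ has type $(8,1)$ if $d=8$, and is cyclic if $d=9$. From now on $S\neq J_3$.

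\smallskip
(i) \emph{Let $\ell\neq p$.} For $n\leq9$, the eigenvalues of $g$ are as follows, up to a common scalar. Here $\zeta$ is a suitable primitive $d$th root of unity.
\begin{center}
\begin{tabular}{c|c|c|l}
$S$&$n$&$d$&eigenvalues\\ \hline\hline
$M_{11}$&5&4&$1,-1,-1,i,-i$\\
&&5&the fifth roots of unity\\
&&8&$-1,i,-i,\zeta,\zeta^3$\\
$M_{12}$&6&$4,5,8$&as above, with an additional $1$\\
$M_{11}$&9&8&the eighth roots of unity, with $-1$ twice\\
$M_{22}$&6&3&each cube root of unity twice\\
&&5&the fifth roots of unity, with $1$ twice\\
$J_1$&7&$3,5$&$\zeta$ and $\zeta^{-1}$ are both repeated\\
$J_2$&6&$3,4,5$&$\zeta$ and $\zeta^{-1}$ are both repeated\\
&&8&$i,-i,\zeta,\zeta^3,\zeta^5,\zeta^7$
\end{tabular}
\end{center}

Now let $n\geq10$, so $d=8$. Suppose that $g$ is almost cyclic, with repeated eigenvalue $\alpha$ of multiplicity $k$. The eight solutions of $\lambda^8=\alpha^8$ have sum $0$, and $7-n+k$ of them are not eigenvalues. Hence
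$$|\beta(g)|\geq(k-1)-(7-n+k)=n-8\geq2.$$
But the tables give $|\beta(g)|\leq\sqrt2$, with one exception. In the exception, $\ell=3$, $V$ is the $10$-dimensional factor of a permutation module of degree $12$ for $M_{12}$, and $g$ has cycle type $(8,4)$. There both $i$ and $-i$ are repeated. So $g$ is never almost cyclic.

\smallskip
(ii) \emph{Let $\ell=p$.} There are five cases, and $g$ is almost cyclic only in the first.

(1) $d=8$ and $n=6$. Some block of $g$ has size at least $5$. Type $(5,1)$ would give $\nu(t)=1$, contrary to \eqref{key}. So $g$ is cyclic.

(2) $S=J_2$, with $n=6$ and $d=3,4,5$, or with $n=14$ and $d=8$. Here $V$ is the reduction of an ordinary character of $2.J_2$ with values in $\mathbb Q(\sqrt5)$. In it, some primitive $d$th root of unity is a repeated eigenvalue. For $n=6$ this is recorded above, and for $n=14$ it holds because $t$ has trace $-2$. Lemma \ref{lattice} applies with $k,m\geq2$.

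(3) $d=3$ and $(S,n)=(M_{11},5)$ or $(M_{12},6)$. As in \ref{small}, $gZ$ lies in a subgroup $L_2(11)$. This is a simple quotient of $PSL_2(\mathbb Z)$, so it is generated by two conjugate elements of order $3$. If $\nu(g)\leq2$, it follows that an element of order $11$ fixes a subspace of codimension at most $4$. By \ref{primes}, its fixed space has codimension $5$.

(4) $d=4$, $G=3.M_{22}$ and $n=6$. There are two classes of elements of order $4$. By (1), the square of an element of order $8$ has type $(3,3)$. It suffices to find an element of type $(4,2)$.

Take $y$ of order $4$ with $yZ\in M_{10}\setminus A_6$. The preimage of $A_6$ contains a Sylow $3$-subgroup, so it is the non-split extension $3.A_6$. Its faithful irreducible modules in characteristic $2$ have dimension $3$ or $9$. Thus $V$ has an irreducible $3.A_6$-submodule $W$ of dimension $3$. The Brauer character of $W$ distinguishes the two classes of elements of order $5$, and $y$ interchanges them. Hence $V=W\oplus yW$. As $y^2$ has type $(2,1)$ on $W$, the type of $y$ on $V$ is $(4,2)$.

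(5) $d=8$, $S$ is a Mathieu group, and $n=10$ or $11$. We show that $\dim C_V(g)\leq2$, whence $\nu(g)\geq8$. An element of order $8$ in $M_{12}$ or $M_{24}$ lies in a subgroup $M_{11}$ or $M_{23}$, on which $V$ remains irreducible. So we may assume that $S$ is $M_{11}$, $M_{22}$ or $M_{23}$.

For $M_{11}$, the module comes from the binary words of even weight and length $11$. The cycle type of $g$ is $(8,2,1)$, so $g$ fixes four of these words. For $M_{22}$ and $M_{23}$, the module or its dual comes from the words of the extended Golay code which vanish at two given points, or at one. A fixed word has weight $0$, $8$, $12$ or $16$, and is a union of cycles taken from $(8,8,4,2,1)$. There are at most six such words, which proves the claim.

\subsection{The modules arising from the Leech lattice}\label{leech}
Let $S$ be $HS$, $McL$, $Suz$ or a Conway group, and let $n\leq24$. The orders left are $d\leq9$, $d=16$, and $d=13$ for $Co_1$. We show that $g$ is not almost cyclic.

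Let $\psi$ be the character of $2.Co_1$ on the Leech lattice. If $S\neq Suz$, then $V$ is the only non-trivial composition factor of $\psi$ over $F$, restricted to the appropriate subgroup, and $n\geq20$. If $S=Suz$, then $V$ is the reduction of a character $\chi$ of $6.Suz$, with values in $\mathbb Q(\sqrt{-3})$ and with $\chi+\overline\chi=\psi$. In both cases we lift $g$ to a $p$-element of $2.Co_1$.

We read the following facts about $\psi$ from the Frame shapes. An element of odd prime order has at least $12$ eigenvalues different from $1$. If $d=2$, both eigenvalues of $g$ have multiplicity at least $8$. If $d>2$, then $g$ has a non-real eigenvalue $\zeta$ of multiplicity at least $k$, where
$$\begin{array}{c|cccccccc}d&3&4&5&7&8&9&13&16\\ \hline k&6&4&4&3&3&3&2&2\end{array}$$
and $\zeta$ can be taken of order $d$ unless $d=4$ or $8$.

\smallskip
(i) \emph{Let $S\neq Suz$.} If $\ell\neq p$, then either $d=2$ and $\nu(g)\geq4$, or both $\zeta$ and $\zeta^{-1}$ are repeated on $V$.

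If $\ell=p$ and $d\neq2,4,8$, then Lemma \ref{lattice} gives $k$ blocks of size at least $d-d/p$ in a reduction of $\psi$. Passing to $V$ removes at most four boxes from the Young diagram, so at least two non-trivial blocks remain.

If $\ell=p=2$ and $d\leq8$, let $u$ have odd prime order. Its eigenvalues other than $1$ on $V$ number at least $12$ and occur in inverse pairs. Hence $\nu(u)\geq\min(12,n/2)\geq10$. Lemma \ref{nu}(c) now gives $\nu(t)\geq5>d/2$.

\smallskip
(ii) \emph{Let $S=Suz$.} If $4\leq d\leq9$, then $\zeta$ or $\zeta^{-1}$ is repeated in $\chi$, and it has degree at least $2$ over $E(\chi)$. For $\ell\neq p$, a Galois conjugate is a second repeated eigenvalue. For $\ell=p$, apply Lemma \ref{lattice}.

Let $d\leq3$. By \ref{primes}, an element $s$ of order $13$ has $\nu(s)=11$. So \eqref{key} gives $\nu(g)\geq2$, which disposes of $d=2$. If $d=3\neq\ell$, the multiplicities of the eigenvalues are $(6,6)$, $(6,3,3)$ or $(4,4,4)$. If $d=3=\ell$, an almost cyclic $g$ would have type $(3,1^9)$. But $G=2.Suz<Sp_{12}(3)$, and in a symplectic group each odd block size occurs an even number of times.

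\subsection{The remaining modules}
These are given by
\begin{gather*}
(S,n)=(Fi_{22},27),\ (HS,28),\ (Ru,28),\ (O'N,45),\\
(He,50),\ (He,51),\ (Suz,64),\ (Suz,66).
\end{gather*}
Either $d\leq9$ is not good, or $d=16$ and $n\leq30$. In each of these modules, the Brauer character shows that $\nu(u)\geq n/3$ whenever $u$ has prime projective order different from $\ell$.

Suppose that $g$ is almost cyclic. If $\ell\neq p$, then $n\leq3\nu(t)\leq24$, which is false. So $\ell=p$, and Lemma \ref{nu} gives $n\leq6(d-d/p)$. This forces $d\in\{7,9,16\}$ and $n\in\{27,28\}$. The modules for $HS$ and $Fi_{22}$ have $\ell=5$ and $\ell=2$, respectively. For $Ru$, the order $7$ is good and the order $9$ does not occur. Thus $d=16$, and $S$ is $Ru$ or $Fi_{22}$.

The involution $tZ$ is a square, and we claim that it inverts an element of order $5$. In $Ru$ only one class of involutions consists of squares, and there is a Frobenius subgroup $5{:}4$. In $Fi_{22}$ the $3$-transpositions are not squares. The other two classes of involutions contain $(12)(34)$ and $(12)(34)(67)$ in a subgroup $S_{10}$, and both of these invert a $5$-cycle. This proves the claim.

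Consequently some $u\in G$ of order $5$ has $\nu(u)\leq2\nu(t)\leq16$. However, $\beta(u)\in\{3,-2\}$ for $Ru$ and $\beta(u)=2$ for $Fi_{22}$, so $\nu(u)\geq20$. Hence $g$ is not almost cyclic.

\section{Cyclic and almost cyclic elements: the results}

\begin{theorem}\label{main}
Let $G$ be a finite quasi-simple group with $S=G/Z(G)$ sporadic. Let $V$ be a faithful irreducible $G$-module of dimension $n$ over an algebraically closed field of characteristic $\ell\geq0$. Let $g\in G$ have prime-power order $d>1$ modulo $Z(G)$.
\begin{enumerate}
\item The element $g$ is almost cyclic on $V$ if and only if $n\leq d+1$ and $(S,d)\neq(J_2,5)$.
\item It is cyclic if and only if $n\leq d$ and $(S,n,d)\neq(J_1,14,19)$.
\end{enumerate}
The cases that occur are those of Table~$4$. There, if $\ell$ divides the order of the centre of the group named, its central $\ell$-subgroup is to be factored out.
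\end{theorem}

\begin{center}\small
{\sc Table 4}\par\nopagebreak\smallskip
\begin{tabular}{c|c|c|c|c}
$G$&$n$&$\ell$&$d$: cyclic&$d$: almost cyclic, not cyclic\\ \hline\hline
$M_{11}$&5&3&$5,8,11$&4\\
&9&11&11&8\\
&10&any&11&\\
&11&$\neq2,3$&11&\\ \hline
$M_{12}$&10&3&11&\\
&11&$\neq2,3$&11&\\ \hline
$2.M_{12}$&6&3&$8,11$&5\\
&10&any&11&\\
&12&$\neq2,3$&&11\\ \hline
$2.M_{22}$&10&any&11&\\ \hline
$3.M_{22}$&6&2&$7,8,11$&5\\ \hline
$M_{23}$&11&2&$11,23$&\\
&21&23&23&\\
&22&$\neq2,23$&23&\\ \hline
$M_{24}$&11&2&$11,23$&\\
&22&3&23&\\
&23&$\neq2,3$&23&\\ \hline
$J_1$&7&11&$7,11,19$&\\
&14&11&&19\\
&20&2&&19\\ \hline
$2.J_2$&6&any&$7,8$&\\ \hline
$3.J_3$&9&2&$9,17,19$&8\\
&18&any&19&17\\ \hline
$6.Suz$&12&any&13&11\\ \hline
$Co_3$&22&$2,3$&23&\\
&23&$\neq2,3$&23&\\ \hline
$Co_2$&22&2&23&\\
&23&$\neq2$&23&\\ \hline
$2.Co_1$&24&any&&23\\ \hline
$2.Ru$&28&any&29&
\end{tabular}
\end{center}

\begin{proof}
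If $S$ is $B$ or $M$, or if $n>b(d)$, then $n>d+1$, and $g$ is not almost cyclic by Theorem \ref{bound}. All other cases were decided in Section \ref{cases}, with the outcome stated. Table 4 lists the modules of \cite{HM} satisfying these conditions.
\end{proof}

Table 4 agrees with Theorems 7.1 and 7.2 of the arXiv version of \cite{DPZ}, apart from one additional entry. In the $12$-dimensional module for $2.Suz$ in characteristic $3$, an element of order $11$ has Brauer character value $1$. Its eigenvalues are therefore the eleventh roots of unity, with $1$ twice, and it is almost cyclic.

\end{document}
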